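\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\title{Height times width for conditioned Bienaym\'e trees with arbitrary offspring laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the offspring laws for which the height times the width of a Bienaym\'e (Galton--Watson) tree with $n$ vertices has order $n$. Up to exponential tilting, they are exactly the critical laws with $x\E[X;X>x]=O(\E[X^2;X\le x])$. No regularity is assumed. For the largest possible order, $n\log n$, we give an explicit condition that is always necessary, and is sufficient when the offspring probabilities satisfy a doubling condition. We then show that the order $nf(n)$ occurs for every slowly varying $f$ with $1\ll f(n)\ll\log n$. For unconditioned trees, the expected ratio of height times width to size is bounded uniformly over all offspring laws. These results answer questions of Donderwinkel and Khanfir.
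\end{abstract}
\maketitle

\section{Introduction}

The height and the width of a rooted tree measure the memory needed to traverse it. The recursion depth of depth-first search is the height, and the longest queue of breadth-first search lies between the width and twice the width. For a tree with $n$ vertices, the product of the two is at least $n-1$ and can have order $n^2$. Random trees are far more constrained. Answering a question of Addario-Berry \cite{AB}, Donderwinkel and Khanfir \cite{DK} proved that the product is $O(n\log n)$ in probability for every size-conditioned Bienaym\'e tree.

In this paper, we study how the order of the product depends on the offspring law. The main difficulty is that, for an irregular law, there is no local limit theorem with which to handle the conditioning on the size. For necessary conditions we avoid it by marking a vertex in a tree of random size and sorting the marked trees by the level of that vertex. For the intermediate orders we build the law one scale at a time, retuning it at each scale by an exponential tilt.

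\subsection{Problem formulation and main results}

Let $X$ have law $\mu$ on $\{0,1,2,\dots\}$, with $\mu_0>0$ and $\mu_0+\mu_1<1$, and let $\varphi(y)=\E y^X$. Let $T$ be a Bienaym\'e tree with offspring law $\mu$, and let $T_n$ be $T$ conditioned to have $n$ vertices. We consider only those $n$ for which this is possible. The \emph{height} $H$ of a tree is the largest level of a vertex, the root having level $0$. The \emph{width} $W$ is the largest number of vertices on one level. For $T_n$ we write $H_n$ and $W_n$. The notation $Y_n=\Theta_\P(a_n)$ means that $Y_n/a_n$ and $a_n/Y_n$ are both tight as $n\to\infty$.

Replacing $\mu_k$ by the \emph{tilt} $\mu_ky^k/\varphi(y)$ does not change the law of $T_n$. Every $\mu$ has a tilt that is either critical (mean $1$), or subcritical with a generating function of radius of convergence $1$; see \cite{J}. We call such a law \emph{normalized}.

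Donderwinkel and Khanfir \cite[Section 1.3]{DK} posed three problems.
\begin{enumerate}
\item[(Q1)] Is $\sup_\mu\E[H(T)W(T)/|T|;\,|T|<\infty]$ finite? If so, what is its value, and is it attained?
\item[(Q2)] For which $\mu$ is $H_nW_n=\Theta_\P(n)$, and for which $\mu$ is it $\Theta_\P(n\log n)$?
\item[(Q3)] Does the order $nf(n)$ occur for every slowly varying $f$ with $1\ll f(n)\ll\log n$?
\end{enumerate}
Our first result settles the lower extreme in (Q2).

\begin{theorem}\label{th:n}
Let $\mu$ be normalized. If $\mu$ is critical and
\begin{equation}\label{eq:F}
\limsup_{x\to\infty}\frac{x\,\E[X;X>x]}{\E[X^2;X\le x]}<\infty,
\end{equation}
then $\E[H_nW_n]=O(n)$. In every other case, $H_nW_n/n\to\infty$ in probability along a subsequence. Thus $H_nW_n=\Theta_\P(n)$ if and only if $\mu$ is critical and satisfies \eqref{eq:F}.
\end{theorem}

For a law $\nu$ with $\nu_0>0$ and mean at most $1$, define its \emph{deficit} $\delta_\nu=1-\E_\nu X$ and, for $x\ge1$,
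\begin{equation}\label{eq:psi}
\psi_\nu(x)=\E_\nu\bigl[(1-X)(1-X/x)^+\bigr]=\delta_\nu+\E_\nu\bigl[(X-1)\min(X/x,1)\bigr].
\end{equation}
We write $\psi=\psi_\mu$.

\begin{theorem}\label{th:log}
Let $\mu$ be normalized, and consider the condition
\begin{equation}\label{eq:L}
\inf_{x\ge1}\psi(x^2)/\psi(x)>0.
\end{equation}
\begin{enumerate}
\item[(a)] If $H_nW_n=\Theta_\P(n\log n)$, then \eqref{eq:L} holds.
\item[(b)] Suppose that, for some $A$,
\begin{equation}\label{eq:D}
0<\mu_j\le A\mu_k\qquad\text{for all large $k$ and all $k/2\le j\le2k$.}
\end{equation}
Then \eqref{eq:L} implies $H_n=\Theta_\P(\log n/\psi(n))$ and $W_n=\Theta_\P(n\psi(n))$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:L} holds for all subcritical laws and, for example, for critical laws with $\mu_k$ of order $k^{-2}(\log k)^{-1-\beta}$, $\beta>0$. Theorem~\ref{th:log} is an equivalence only under \eqref{eq:D}. Remark~\ref{rem:gap} shows that some further hypothesis of this kind is needed.

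Next, we answer (Q3) in full. The function $f$ need not be monotone.

\begin{theorem}\label{th:f}
For every slowly varying $f$ with $f(n)\to\infty$ and $f(n)=o(\log n)$, there is an offspring law such that $H_nW_n=\Theta_\P(nf(n))$.
\end{theorem}

Finally, we prove the finiteness predicted in (Q1). We do not determine the value of the supremum or whether it is attained.

\begin{theorem}\label{th:unc}
There is a constant $C$ such that $\E[H(T)W(T)/|T|;\,|T|<\infty]\le C$ for every offspring law.
\end{theorem}

\subsection{Related works}

The product was known to have order $n$ for critical laws with finite variance \cite{CMY}, and more generally for critical laws attracted to a stable law of index in $(1,2]$, by results of Duquesne \cite{Du} and Kersting \cite{Ke}. These laws satisfy \eqref{eq:F}, as do many laws in no domain of attraction. In fact, \eqref{eq:F} is the classical criterion for the partial sums of $X-1$ to be stochastically compact without centering; see \cite{GM}.

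The order $n\log n$ was known for subcritical laws with power-law probabilities \cite{JS,Ko}. Addario-Berry, Donderwinkel and Kortchemski \cite{ADK} found the asymptotics of $H_n$ and $W_n$ for critical laws with $k^2\mu_k$ slowly varying. Their formulas give further examples of order $n\log n$, as well as particular intermediate orders.

Section~\ref{sec:deg} uses known ideas. The width is bounded through the breadth-first queue, as in \cite{ADJ,DK}. An upper bound for the height by an integral of the type \eqref{eq:h} is due to Blanc-Renaudie \cite{BR}. We prove the versions we need from the leaf-removal code of Neville \cite{N}. Other borrowed ideas are credited where they appear.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:deg} reduces the height and the width to the degree sequence, proves Theorem~\ref{th:unc}, and gives two lemmas on independent samples.
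\item Section~\ref{sec:n} introduces marked trees and proves Theorem~\ref{th:n}.
\item Section~\ref{sec:log} proves Theorem~\ref{th:log}.
\item Section~\ref{sec:f} contains the construction for Theorem~\ref{th:f}.
\item Section~\ref{sec:q} lists some remaining questions.
\end{itemize}
Positive constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants. In Section~\ref{sec:deg} they are absolute unless stated otherwise. Afterwards they may depend on $\mu$.

\section{Reduction to the degree sequence}\label{sec:deg}

By \eqref{eq:psi}, $\psi_\nu(x)$ is nonincreasing, $x\psi_\nu(x)$ is nondecreasing, and $\psi_\nu(1)=\nu_0$. Hence
\begin{equation}\label{eq:var}
\E_\nu[(X-1)^2;X\le x]\le\nu_0+\E_\nu[X(X-1);X\le x]\le2x\psi_\nu(x).
\end{equation}

Let $S_n=X_1+\dots+X_n$ be a sum of independent copies of $X$. By \emph{degree} we mean number of children. We use the following facts from \cite{J}. The multiset of degrees of $T_n$ is distributed as that of $X_1,\dots,X_n$ given $S_n=n-1$. Given this multiset, $T_n$ is a uniform plane tree. For normalized $\mu$, the proportion of vertices of degree $k$ tends in probability to $\mu_k$, and the proportion whose descendant subtree equals a given tree $t$ tends in probability to $\P(T=t)$ \cite[Theorems 7.11 and 7.12]{J}. In particular, $H_n\to\infty$ in probability.

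\subsection{Trees with given degrees}

Let $d=(d_1,\dots,d_n)$ have sum $n-1$, where $n\ge2$. Let $\psi_d$ be the function \eqref{eq:psi} for the empirical law of $d$, and put
\[
\Delta=\max_id_i,\qquad s^2=\sum_i(d_i-1)^2,
\]
\[
G(x)=nx\psi_d(x)=x+\sum_i(d_i-1)\min(d_i,x).
\]
Since $\Delta\le2s$, we have $G(2s)=s^2+2s-1$, and so
\begin{equation}\label{eq:s}
s/2\le n\psi_d(2s)\le s.
\end{equation}
Define
\begin{equation}\label{eq:h}
h=\int_1^{2s}\frac{dx}{x\psi_d(x)}.
\end{equation}
By \eqref{eq:s} and monotonicity, $n/(2s)\le h\le(2n/s)\log(2s)$, and $G(x)\ge x^2/4$ on $[1,2s]$. Therefore
\begin{equation}\label{eq:h2}
h\asymp n\int_1^\infty\frac{dx}{x^2+G(x)}=n\int_0^1a(t)\,dt,\qquad a(t)=\frac1{1+t^2G(1/t)}.
\end{equation}
The function $a$ is decreasing, and $a(At)\ge a(t)/A^2$ for $A\ge1$.

If $Y$ is a sum of independent $[0,1]$-valued variables and $\E Y=\lambda$, then $\E u^Y\le e^{-\lambda(1-u)}$ on $(0,1]$. This gives
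\begin{equation}\label{eq:inv}
\E(1+Y)^{-2}\le2\int_0^1(1-u)\,\E u^Y\,du\le C(1+\lambda)^{-2}.
\end{equation}

\begin{lemma}\label{lem:deg}
Consider a uniform plane tree with degree multiset $d$.
\begin{enumerate}
\item[(a)] We have $W\ge\Delta$, $\E W^2\le Cs^2$ and $\E H^2\le Ch^2$. In particular,
\[\E[HW]\le Csh\le Cn\log(2s).\]
\item[(b)] Let $\rho,\eps>0$. If at least $\rho n$ of the degrees lie in $[1,1/\rho]$, then $\P(H<ch)\le\eps$ for some $c=c(\rho,\eps)$.
\end{enumerate}
\end{lemma}

For $T_n$, the hypothesis of (b) holds with probability tending to $1$, for some $\rho=\rho(\mu)$.

\begin{proof}
\emph{The width.} Clearly $W\ge\Delta$. List the degrees in breadth-first order. Each generation size is a value of the queue length $1+\sum_{i\le j}(d_i-1)$. By the cycle lemma, the list is a cyclic shift of a uniform permutation of $d$. If $\Sigma_j$ are the partial sums of the $d_i-1$ in that permutation, then $W\le2+2\max_j|\Sigma_j|$. The process $(\Sigma_j+j/n)/(n-j)$ is a centered martingale, and $\operatorname{Var}\Sigma_j\le s^2$. Doob's inequality for $j\le n/2$, together with time reversal, gives $\E W^2\le Cs^2$.

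\emph{A code.} Label the vertices uniformly so that $i$ has $d_i$ children. Vertex $i$ owns $d_i$ ordered \emph{slots}, and each non-root vertex occupies one of the $N=n-1$ slots. In each round, delete all current leaves and record the slots they occupy, in increasing order of the leaf labels. After $H$ rounds, only the root remains and we have an ordering of all slots.

This map is a bijection. Given any ordering, let $r(m)$ be $m$ minus the number of distinct owners of the last $m$ slots. When $m\ge1$ slots are unread, $m+1$ vertices remain. The current leaves must be the $1+r(m)\le m$ remaining vertices that own no unread slot, and they must occupy the next $1+r(m)$ slots. Each is attached to a vertex that survives the round, so the result is a tree.

Thus the ordering is uniform, and $H$ is the number of steps in which the sequence
\[
m_0=N,\qquad m_{k+1}=m_k-1-r(m_k)
\]
reaches $0$. Note that $r$ is nondecreasing.

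\emph{The upper bound.} Each interval $(m_{k+1},m_k]$ contributes at least $1$ to $\sum_{m=0}^N(1+r(m))^{-1}$, so this sum is at least $H$. Order the slots by decreasing independent uniform marks in $[0,1]$, and let $M_t$ count the marks below $t$. The sum is the conditional expectation of $n\int_0^1(1+r(M_t))^{-1}dt$ given the ordering.

Fix $t$. For $d_i\ge2$, form $\lfloor d_i/\ell_i\rfloor$ disjoint groups of $\ell_i=\min(d_i,\lceil2/t\rceil)$ slots of $i$. Then $r(M_t)$ is at least the number of groups with two or more marks below $t$. These events are independent, and have probability at least $c\ell_i^2t^2$ because $\ell_it\le3$. The expected number of such groups is therefore at least $c(t^2G(1/t)-t)$. By \eqref{eq:inv}, the $L^2$ norm of $(1+r(M_t))^{-1}$ is at most $Ca(t)$. The inequalities of Jensen and Minkowski, with \eqref{eq:h2}, give $\E H^2\le Ch^2$.

\emph{The lower bound.} A proportion at least $\rho$ of the slots have owners of degree at most $1/\rho$. By Hoeffding's inequality for sampling without replacement, $m-r(m)\ge\rho^2m/2$ except with probability $e^{-\rho^2m/2}$. So there are integers $A,M$, depending on $\rho$ and $\eps$, such that with probability at least $1-\eps/2$ we have $m-1-r(m)\ge m/A$ for all $M\le m\le N$. On this event, $m_k\le Am$ whenever $m\ge M$ lies in $(m_{k+1},m_k]$. Hence
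\[
H\ge Y:=\sum_{M\le m\le N/A}\frac1{1+r(Am)}.
\]
Write $r(m)=\sum_i(B_i-1)^+$, where $B_i$ counts the slots of $i$ among the last $m$. With $t=m/N$,
\[
\E r(m)\le\sum_{d_i\ge2}\min\Bigl(\binom{d_i}2t^2,\,d_it\Bigr)\le2t^2G(1/t).
\]
Put $\beta_m=1/(1+\E r(Am))\ge a(m/N)/(2A^2)$, and let $b$ be the sum of the $\beta_m$ over the same range. By \eqref{eq:h2}, $b\ge c_Ah-M$. If $b>0$, the Cauchy--Schwarz inequality gives $b^2\le Y\sum\beta_m^2(1+r(Am))$, so $\E[1/Y]\le1/b$ and $\P(Y<\eps b/2)\le\eps/2$. Since also $H\ge1$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unc}]
We may assume $\mu_0>0$. Conditioned on being finite, $T$ is a Bienaym\'e tree of mean at most $1$, so we may assume this too. If $T$ has $L$ leaves, then $s\le\sum|d_i-1|<2L$. By Lemma~\ref{lem:deg}(a), it suffices to bound $\E\log L$.

Suppressing vertices of degree $1$ preserves $L$ and keeps the mean at most $1$, so let $\mu_1=0$. For $k\ge2$ and $y\in[0,1]$ we have $1+y+\dots+y^{k-1}\le k(1+y)/2$. This gives $\varphi(y)-y\ge(1-y)^2/2$. Now $y=\E z^L$ satisfies $\varphi(y)-y=\mu_0(1-z)$, so $1-\E z^L\le\sqrt{2(1-z)}$. Taking $z=1-1/k$ yields $\P(L\ge k)\le C/\sqrt k$, and hence $\E\log L\le C$.
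\end{proof}

\subsection{Two lemmas on independent samples}

Here $X_1,X_2,\dots$ are independent with law $\nu$, where $\nu_0>0$ and the mean is at most $1$, and $n\ge2$. For $x_0\ge1$, call $(X_1,\dots,X_{n-1})$ \emph{$x_0$-regular} for $\nu$ if
\[
\Bigl|\frac1{n-1}\sum_{i<n}(1-X_i)(1-X_i/x)^+-\psi_\nu(x)\Bigr|\le\frac{\psi_\nu(x)}2
\]
for all $x\ge1$ of the form $2^{-j}x_0$, $j\ge0$.

\begin{lemma}\label{lem:reg}
The sample fails to be $x_0$-regular with probability at most $C\exp(-cn\psi_\nu(x_0)/x_0)$. If a degree sequence $d$ consists of an $x_0$-regular sample and one more entry that is at least $x_0$, then $\psi_d\asymp\psi_\nu$ on $[1,x_0]$.
\end{lemma}

\begin{proof}
The summands are bounded by $x$ in absolute value, and have second moment at most $2x\psi_\nu(x)$ by \eqref{eq:var}. Bernstein's inequality bounds the probability of failure at $x$ by $2\exp(-cn\psi_\nu(x)/x)$. The exponent at least doubles when $x$ is halved, which gives the first claim.

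The extra entry contributes nothing to the first expression in \eqref{eq:psi} when $x\le x_0$. So the second claim holds at the points $2^{-j}x_0$. It extends to $[1,x_0]$ because both functions change by a factor of at most $2$ when $x$ is doubled.
\end{proof}

\begin{lemma}\label{lem:max}
Let $A,b\ge1$ and $p>0$. Suppose that $\nu_l\le p(b/l)^A$ for $1\le l\le b$, and that for $1\le x\le b$,
\[
n\E[1-X;X\le x]\ge b/A,\qquad n\E[(X-1)^2;X\le x]\le Ab^{3/2}x^{1/2}.
\]
Then, for $0<\zeta\le1$,
\[
\P\Bigl(S_n=n-1,\ \max_{i\le n}X_i\le\zeta b\Bigr)\le C_A\,\zeta np.
\]
\end{lemma}

\begin{proof}
Let $1\le x\le b$. When $S_n=n-1$, a largest entry is determined by the others. So the part of the event on which the maximum lies in $(x/2,x]$ has probability at most
\[
np\,(2b/x)^A\;\P\Bigl(S_{n-1}-(n-1)\ge-x,\ \max_{i<n}X_i\le x\Bigr).
\]
Take $t=(2A^2\sqrt{bx})^{-1}\le1/x$. Since $e^u\le1+u+u^2$ for $u\le1$, we have $\E[e^{t(X-1)};X\le x]\le1-tb/(2An)$. The last probability is thus at most $\exp(1-\sqrt{b/x}/(8A^3))$. Summing over $x=2^{-j}\zeta b\ge1$ completes the proof.
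\end{proof}

\section{Offspring laws for which the product has order $n$}\label{sec:n}

In this section, we prove Theorem~\ref{th:n}.

\subsection{The upper bound}

Let $\mu$ be critical and satisfy \eqref{eq:F}. Put $V(x)=\E[X(X-1);X\le x]$ and
\[g(x)=x\psi(x)=V(x)+x\E[X-1;X>x].\]
By \eqref{eq:F}, $V(x)\ge\beta g(x)$ for some $\beta\in(0,1)$ and all large $x$. The function $g$ is continuous and piecewise linear, with $xg'=g-V$. Hence $x^{\beta-1}g(x)$ is eventually nonincreasing. For large $n$, define $a=a_n\le n$ by $n\psi(a)=a$. Then $a\to\infty$, and
\begin{equation}\label{eq:g}
g(x)\ge c(x/a)^{1-\beta}a^2/n\qquad(1\le x\le a).
\end{equation}
The next lemma is a form of the approximate local limit theorem of Griffin, Jain and Pruitt \cite{GJP}.

\begin{lemma}\label{lem:llt}
For large $n$, we have $\P(S_n=n-1)\ge c/a_n$, and $\sup_k\P(S_j=k)\le C/a_n$ for all $j\ge n/4$.
\end{lemma}

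\begin{proof}
Let $\chi(t)=\E e^{it(X-1)}$, and let $\varpi$ be the greatest common divisor of the support of $\mu$. For small $t$, criticality and \eqref{eq:var} give $|1-\chi(t)|\le C|t|\psi(1/|t|)$. Also
\[
1-|\chi(t)|^2\ge2\mu_0\E[1-\cos tX]\ge ct^2V(1/|t|)\ge c|t|\psi(1/|t|).
\]
Since $|\chi|<1$ on $(0,\pi/\varpi]$ and $a\le n$, we obtain
\[
n|1-\chi(t/a)|\le C|t|\quad(|t|\le1),\qquad|\chi(t/a)|^n\le e^{-c|t|}\quad(1\le|t|\le\pi a/\varpi).
\]
Fourier inversion gives the upper bound.

The first estimate shows that $(S_n-n)/a$ is tight. Any subsequential limit is infinitely divisible, and its characteristic function has modulus at most $e^{-c|t|}$ for $|t|\ge1$. So the limit has a continuous density $u$, and its convolution square root has a continuous density $v$. Since $n\equiv1\pmod\varpi$, dominated convergence gives $a\P(S_n=n-1)\to\varpi u(0)$ along the subsequence.

The associated L\'evy process has unbounded variation, as otherwise the real part of its characteristic exponent would be $o(|t|)$. Such a process has support $\mathbb R$ at every positive time \cite[Theorem 24.10]{S}. Thus $\{v>0\}$ is open and dense, and $u(0)=\int v(x)v(-x)\,dx>0$. This holds for every subsequential limit, which proves the lower bound.
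\end{proof}

Split the $n$ degrees into three groups, each of size at least $n/4$. By Lemma~\ref{lem:llt}, the law of any two groups given $S_n=n-1$ has density at most $C$ with respect to their unconditioned law. For a group $B$, put
\[
s_B^2=\sum_{i\in B}(X_i-1)^2,\qquad Y_B(x)=\sum_{i\in B}\min\Bigl(1,\frac{(X_i-1)\min(X_i,x)}{x^2}\Bigr),
\]
and $h_B=n\int_1^\infty x^{-2}(1+Y_B(x))^{-1}dx$. Then $s\le\sum_Bs_B$, and $h\le Ch_B$ for each $B$ by \eqref{eq:h2}. Without conditioning,
\[
\E s_B\le\bigl(n\E[(X-1)^2;X\le a]\bigr)^{1/2}+n\E[X-1;X>a]\le3a.
\]
Moreover, $\E Y_B(x)\ge cng(x)/x^2$. For large $x$ this follows from $V\ge\beta g$, and for bounded $x$ from $\P(X\ge2)>0$. By \eqref{eq:inv} and \eqref{eq:g},
\[
\E h_B\le C\int_1^a\frac{dx}{g(x)}+\frac na\le\frac{Cn}a.
\]
Pairing each $s_B$ with $h_{B'}$ for a different group $B'$ gives $\E[sh\mid S_n=n-1]\le Cn$. Lemma~\ref{lem:deg}(a) now yields $\E[H_nW_n]=O(n)$.

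\subsection{Trees with a marked vertex}

Let $\mu$ be normalized, and define the power series
\[
y(z)=\E z^{|T|}=z\varphi(y(z)),\qquad B(z)=z\varphi'(y(z)).
\]
Give a pair $(t,v)$, where $v$ is a vertex of the tree $t$, the weight $\P(T=t)z^{|t|}$. Decomposing along the path from the root to $v$, as in Meir and Moon \cite{MM}, shows that the pairs with $v$ at level $\ell$ have total weight $y(z)B(z)^\ell$.

For $0<z<1$, put $\delta=1-B(z)$. The total weight is $y(z)/\delta$, and we write $\P_z$ for the resulting probability measure. Under $\P_z$, the level of $v$ equals $\ell$ with probability $\delta(1-\delta)^\ell$. Given $|t|=n$, the tree is distributed as $T_n$ and $v$ is uniform.

For critical $\mu$, let $\kappa(q)=1-\varphi'(1-q)$ and $q_k=\P(H(T)\ge k)$. Comparing terms gives, for $0<q\le1$,
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa(q)=\E\bigl[X(1-(1-q)^{X-1})\bigr]\asymp\psi(1/q),\\
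\varphi(1-q)-(1-q)=\int_0^q\kappa(u)\,du\asymp q\psi(1/q).
\end{gathered}
\end{equation}
Since $1-q_{k+1}=\varphi(1-q_k)$, it follows that
\begin{equation}\label{eq:q}
1-q_{k+1}/q_k\asymp\psi(1/q_k),
\end{equation}
and both sides tend to $0$.

\subsection{Critical laws that violate \eqref{eq:F}}

Let $x\to\infty$ along a sequence on which the ratio $K$ in \eqref{eq:F} tends to infinity. Then $x/K\to\infty$, and
\[
\psi(x/K)\le(K/x)\E[X^2;X\le x]+\E[X;X>x]=2\E[X;X>x]\le4\psi(x).
\]
Let $k$ be the last index with $q_k\ge1/x$. By \eqref{eq:q}, the first $q_j$ below $K/x$ is at least $K/(2x)$, and all later ratios $q_{j+1}/q_j$ are at least $1-C\psi(x)$. So $(k+1)\psi(x)\ge c\log(K/2)$. By \eqref{eq:kappa},
\[M:=k\kappa(q_k)\to\infty.\]

If $H(t)<k$, then every subtree branching off the path to $v$ has height less than $k$. The total weight of such pairs is therefore at most $\sum_\ell\varphi'(1-q_k)^\ell=1/\kappa(q_k)$. Choose $z$ so that $\delta=\sqrt M/k$. Since $M\le k$, we have $\delta\to0$ and $y(z)\to1$. With $L=kM^{-1/4}\ge1$,
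\[
\P_z(H<k)+\P_z(\text{level of }v>L)\le\frac1{y(z)\sqrt M}+e^{-M^{1/4}}\longrightarrow0.
\]
The same bound holds conditionally on $|t|=n$ for at least one $n$, and necessarily $n>k$. For these $n$, with probability tending to $1$, we have $H_n\ge k$ and at least half of the vertices lie on levels at most $L$. Then $W_n\ge n/(4L)$, so $H_nW_n/n\ge M^{1/4}/4\to\infty$.

\subsection{Subcritical laws}

Let $\mu$ be normalized with mean $m<1$, and put $\eps=(1-m)/2$. We use a truncated exponential weight, a device familiar from lower limits for convolution tails \cite{FK}. We have $y(1)=1$ and $B(1)=m$, while $B(z)=\infty$ for $z>1$. Let $y_N$ and $B_N$ be the truncations of these series at degree $N$, and define $z_N>1$ by
\[y_N(z_N)+B_N(z_N)=1+m+\eps.\]
Then $z_N\to1$. Since $y_N(z_N)\ge y_N(1)\to1$, for large $N$ we have $y_N(z_N)\le2$ and $B_N(z_N)\le\rho:=m+3\eps/2<1$.

Fix $N_0\ge1$, take $z=z_N$, and consider the pairs $(t,v)$ with $N_0<|t|\le N+1$ and $v$ not the root. Those with $v$ at level $\ell$ have weight at most $2\rho^\ell$. On the other hand, for large $N$ the terms of degree above $N_0$ contribute at least $\eps/2$ to $y_N(z_N)+B_N(z_N)$. The term of degree $n\ge2$ in $y_N$ is at most the weight of the pairs of size $n$. The term of degree $n$ in $B_N$, multiplied by $\mu_0z_N$, is the weight of the pairs of size $n+1$ in which $v$ is a leaf at level $1$. So our pairs have total weight at least $\mu_0\eps/4$.

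Their weighted mean level is thus bounded independently of $N_0$. It follows that, along a subsequence, a uniform non-root vertex of $T_n$ has bounded expected level. By Markov's inequality, $n/W_n$ is tight along this subsequence. Since $H_n\to\infty$ in probability, so does $H_nW_n/n$. This completes the proof of Theorem~\ref{th:n}.\qed

\section{Offspring laws for which the product has order $n\log n$}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{th:log}(a)]
Subcritical laws satisfy \eqref{eq:L}, so let $\mu$ be critical. Put $I(x)=\int_1^xdu/(u\psi(u))$. For large $x$, take $y=1-1/x$ and $z=y/\varphi(y)$, so that $y(z)=y$. By \eqref{eq:kappa},
\[
1-z\le C\psi(x)/x,\qquad\delta=1-z+z\kappa(1/x)\asymp\psi(x).
\]
Let $\nu$ be the tilt of $\mu$ at $y$, with generating function $\varphi_\nu$. It is stochastically smaller than $\mu$, and $\P_z(t,v)$ is $\delta$ times the probability that a $\nu$-tree equals $t$. We estimate the height, the size and the width under $\P_z$.

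\emph{Height.} Let $k$ be the first index with $q_k\le1/x$. By \eqref{eq:q}, $I(1/q_{j+1})-I(1/q_j)\ge c$ for every $j$, so $k\le CI(x)$. Consider the event that $v$ is at level $\ell$, and that its subtree and all subtrees branching off its path have height less than $k$. It has probability at least $\delta y\,\varphi_\nu'(y)^\ell$, and $\varphi_\nu'(y)=z\varphi'(y^2)\ge1-C\psi(x)$. Summing over $\ell\le1/\psi(x)$, and noting that $1/\psi(x)\le CI(x)$, we get
\[\P_z(H\le CI(x))\ge c_0>0.\]

\emph{Size.} For a constant $K>1$, choose $x'<x$ with $\psi(x')=K\psi(x)$. Then $x'\to\infty$ as $x\to\infty$. Let $y',z',\delta'$ correspond to $x'$, and put $N=x'/\psi(x')\ge x'$. Comparing weights at $z$ and at $z'$ gives
\[
\P_z(|t|\le N)\le\frac\delta y\,(z')^{-N}\,\frac{y'}{\delta'}\le\frac CK.
\]
Fix $K$ so that this is at most $c_0/4$.

\emph{Width.} If $|t|>N$, then $s/|t|\le2\psi_d(x')+\psi(x')$. This follows from \eqref{eq:s} when $2s\ge x'$, and from the choice of $N$ otherwise. The degree of $v$ has law $\nu$, and $\E_z[1/|t|]=\P_z(v\text{ is the root})=\delta$. So $\E_z\psi_d(x')\le\delta+\psi(x')$. By Lemma~\ref{lem:deg}(a),
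\[\E_z[W/|t|;\,|t|>N]\le C\psi(x).\]

With probability at least $c_0/2$, we therefore have both $|t|>x'$ and $HW/|t|\le C\psi(x)I(x)$. The hypothesis $H_nW_n=\Theta_\P(n\log n)$ forces $\psi(x)I(x)\ge c\log x'$. Monotonicity gives $\psi(x)I(x)\ge K^{-1}\log(x/x')$. Hence $\psi(x)I(x)\ge2\alpha\log x$ for some $\alpha\in(0,1)$ and all large $x$. Since
\[
I(x)\le\frac{\log x}{\psi(x^{1-\alpha})}+\frac{\alpha\log x}{\psi(x)},
\]
we get $\psi(x)\ge\alpha\psi(x^{1-\alpha})$. A bounded number of iterations gives \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}(b)]
By \eqref{eq:L}, $\psi(x)\ge(\log x)^{-C}$ for large $x$. The nonincreasing function $\tau(x)=\E[1-X;X\le x]$ satisfies $\psi(x^2)-1/x\le\tau(x)\le\psi(x)$. So $\tau(x)\asymp\psi(x)\asymp\psi(n)$ for $\sqrt n\le x\le n$. Put $b=n\psi(n)=n^{1-o(1)}$.

Fix a small $\eps>0$, and condition $X_1,\dots,X_{n-1}$ to be at most $\eps b$. For large $n$ this has probability at least $e^{-C/\eps}$, because $\P(X>\eps b)\le2\tau(\eps b)/(\eps b)$. Under the conditioning, $n-1-S_{n-1}$ has mean in $[cb,Cb]$ and, by \eqref{eq:var}, variance at most $C\eps b^2$. These constants do not depend on $\eps$. For small $\eps<c/2$, it thus lies in $[cb/2,2Cb]$ with probability at least $1/2$. Summing over the position of the one large entry and using \eqref{eq:D}, we obtain
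\begin{equation}\label{eq:low}
\P(S_n=n-1)\ge cn\mu_{\lfloor b\rfloor}\ge n^{-C}.
\end{equation}

Lemma~\ref{lem:max} applies with $p=C\mu_{\lfloor b\rfloor}$ and some fixed $A$. Its first hypothesis follows from \eqref{eq:D}, and its second from $n\tau(b)\ge cb$. For the third, $nx\psi(x)$ is at most $Cbx$ when $x\ge\sqrt n$, and at most $n^{5/4}x^{1/2}$ otherwise. Together with \eqref{eq:low}, this shows that the largest degree of $T_n$ satisfies $\P(\Delta\le\zeta b)\le C\zeta$.

By Lemma~\ref{lem:reg}, a sample fails to be $\sqrt n$-regular with probability at most $\exp(-n^{1/2-o(1)})$. By \eqref{eq:low}, this stays negligible after conditioning and summing over the position of the largest entry. So, outside an event of probability $C\zeta+o(1)$, we have $\Delta>\zeta b$ and $\psi_d(\sqrt n)\le C\psi(n)$. Then $h\ge c\log(\zeta b/\sqrt n)/\psi(n)$.

Lemma~\ref{lem:deg} now gives the required lower bounds on $H_n$ and $W_n$. The upper bounds follow from these and from $\E[H_nW_n]\le Cn\log n$.
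\end{proof}

\begin{remark}\label{rem:gap}
Take a subcritical law supported on $0$ and the numbers $k=2^{4^j}$, with $\mu_k=ck^{-3}$ on the latter. If $k^3\le n\le k^4$, then $\Delta\le k$ and $s^2\le nk$. Also $G(1)\ge n/2$, and $G(x)\ge s^2$ for $x\ge k$. So $h\le2k+2n/s$ and $sh\le4n$, which gives $\E[H_nW_n]=O(n)$ along these $n$. Every subcritical law has $\psi\asymp1$. Thus no condition on the order of $\psi$ alone characterizes the order $n\log n$ among all laws.
\end{remark}

\section{Every intermediate order occurs}\label{sec:f}

In this section, we prove Theorem~\ref{th:f}. For a regular law, the quantity that governs $H_nW_n/n$ is $\psi(x)I(x)$. It can increase by at most $1$ per unit of $\log x$, whereas a slowly varying $f$ may increase much faster. We will therefore let the tilt depend on the scale. Adding a block of large degrees lowers the product, and tilting downwards raises it again by exactly the amount required.

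\subsection{The construction}

For a polynomial $P(y)=1+\sum_{k\ge2}w_ky^k$ with $w_k\ge0$, put
\[D_P(y)=P(y)-yP'(y)=1-\sum_{k\ge2}(k-1)w_ky^k.\]
If $D_P(y)\ge0$, then $1\le P(y)\le2$, and the law $\nu(P,y)$ with generating function $u\mapsto P(yu)/P(y)$ has deficit $D_P(y)/P(y)$. Both $D_P(y)$ and the deficit increase when $y$ decreases. Define
\[
\Lambda(\nu,n)=\delta_\nu\int_1^{\max(1,n\delta_\nu)}\frac{dx}{x\psi_\nu(x)}\le\log^+(n\delta_\nu).
\]

\begin{lemma}\label{lem:tilt}
Suppose that $D_P(y)\ge0$. For $0\le\theta\le1$ and $y'=ye^{-\theta}$,
\begin{equation}\label{eq:tilt}
D_P(ye^{-2\theta})\le2D_P(y'),\qquad\sum_{k\ge2}(k-1)\min(\theta k,1)\,w_k(y')^k\le D_P(y').
\end{equation}
Moreover, let $n$ be large in terms of $f$ only. If $\Lambda(\nu(P,y),n)\le f(n)$, then $\Lambda(\nu(P,ye^{-\theta}),n)=f(n)$ for some $\theta\in[0,n^{-1/4}]$.
\end{lemma}

\begin{proof}
The function $\theta\mapsto D_P(ye^{-\theta})$ is concave and nonnegative at $0$, which gives the first inequality. Since $ue^{-u}\le1-e^{-u}$, the sum in \eqref{eq:tilt} is at most $D_P(y')-D_P(y)$, which gives the second.

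Now let $\theta=n^{-1/4}$ and $\nu=\nu(P,y')$. The second inequality says that $\psi_\nu(1/\theta)\le2\delta_\nu$. Also $D_P(y')\ge1-e^{-2\theta}$, so $\delta_\nu\ge\theta/3$. Hence
\[\Lambda(\nu,n)\ge\tfrac12\log(\theta n\delta_\nu)\ge\tfrac12\log(\sqrt n/3)>f(n).\]
The last claim follows by continuity in $\theta$.
\end{proof}

Fix a small absolute constant $\gamma\le1/100$, to be specified below, and then a large $i_0$. Put $n_i=2^i$. For $i\ge i_0$, we construct polynomials $P_i$ and a nonincreasing sequence $y_i$ such that $\nu_i=\nu(P_i,y_i)$ satisfies
\begin{equation}\label{eq:target}
\Lambda(\nu_i,n_i)=f(n_i).
\end{equation}
Write $D_i,\delta_i,\psi_i$ for the associated quantities, and put $k_i=n_i\delta_i$. By \eqref{eq:target}, $k_i\ge e^{f(n_i)}$, so all $k_i$ are large.

Start with $P_{i_0}(y)=1+y^2$, and obtain $y_{i_0}$ by applying Lemma~\ref{lem:tilt} at $y=1$. Given $P_i$ and $y_i$, let $I_i=\mathbb Z\cap[k_i/2,3k_i]$ and
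\[
P_{i+1}(y)=P_i(y)+\frac{\gamma P_i(y_i)}{n_ik_i}\sum_{k\in I_i}(y/y_i)^k.
\]
We call the added terms \emph{block $i$}. Since $\sum_{k\in I_i}(k-1)=(35/8+o(1))k_i^2$,
\begin{equation}\label{eq:push}
(1-5\gamma)D_i(y_i)\le D_{i+1}(y_i)\le(1-4\gamma)D_i(y_i),
\end{equation}
and the law $\nu_i'=\nu(P_{i+1},y_i)$ has deficit between $0.95\,\delta_i$ and $\delta_i$. By the first expression in \eqref{eq:psi},
\begin{equation}\label{eq:same}
P_{i+1}(y_i)\,\psi_{\nu_i'}(x)=P_i(y_i)\,\psi_i(x)\qquad(1\le x\le k_i/2).
\end{equation}
Splitting the integral at $k_i/2$ gives
\[
\Lambda(\nu_i',n_{i+1})\le(1-4\gamma)f(n_i)+\log4\le f(n_{i+1}),
\]
because $f$ is slowly varying and tends to infinity. Lemma~\ref{lem:tilt} now provides $y_{i+1}$, with $0\le\log(y_i/y_{i+1})\le n_{i+1}^{-1/4}$. This completes the induction.

The $y_i$ converge to some $y_\infty>0$, and the series $P=\lim P_i$ satisfies $P(y_\infty)\le2$. We let $\mu$ be the law with generating function $P(y_\infty u)/P(y_\infty)$.

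\subsection{Some estimates}

By construction, $k_{i+1}\ge1.9\,k_i$. Hence $n_i/n_j\le(k_i/k_j)^{1.1}$ for $j\le i$, and $n_i\le Ck_i^{1.1}$. Block $j<i$ contributes at most $2\gamma/(n_jk_j)$ to the $\nu_i$-mass of each point of $I_j$. Summing geometric series over the blocks gives
\begin{gather}
\nu_i(\{l\})\le\frac C{n_ik_i}\Bigl(\frac{k_i}l\Bigr)^3\qquad(l\ge1),\label{eq:mass}\\
n_i\E_{\nu_i}[(X-1)^2;X\le x]\le n_i+C_0\gamma\,k_i^{1.1}\min(x,k_i)^{0.9},\label{eq:second}
\end{gather}
where $C_0$ is absolute. We choose $\gamma$ so that $C_0\gamma\le1/32$.

For $y\le y_i$, \eqref{eq:push} gives $D_{i+1}(y)\ge D_i(y)-5\gamma D_i(y_i)\ge0.95\,D_i(y)$. Iterating at $y=y_j$, we obtain
\begin{equation}\label{eq:back}
n_iD_i(y_j)\le2\cdot1.9^{\,i-j}k_j\qquad(j\ge i).
\end{equation}

\subsection{Proof of Theorem~\ref{th:f}}

Let $n$ be large, and choose $i$ with $n_i\le n-1<2n_i$. Label each term of $P$ by its block, giving the terms $1$ and $y^2$ the label $i_0-1$. A \emph{configuration} is a sequence of $n$ labelled terms with total degree $n-1$. Its weight is the product of the coefficients. The degrees of $T_n$ are distributed as those of a configuration drawn with probability proportional to its weight. Let $J$ be its largest label.

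Let $Z$ be the total weight, and put $Q=(P_i(y_i)/y_i)^{n-1}$. Under $\nu_i$, the variable $n-1-S_{n-1}$ has mean in $[k_i,2k_i]$. By \eqref{eq:second}, its variance is at most $(1/16+o(1))k_i^2$. So it lies in $I_i$ with probability at least $1/2$. Counting the configurations with one label $i$ and all other labels smaller gives
\begin{equation}\label{eq:Z}
Z\ge\frac{\gamma Q}{2k_i}.
\end{equation}

Now let $j\ge i$ and $y=y_ie^{-u}\le y_j$. Summing over the blocks gives $P_{j+1}(y)\le(1+1/n_i)P_i(y)$. The derivative of $\log(P_i(y)/y)$ with respect to $u$ is $D_i(y)/P_i(y)\le D_i(y)$. Therefore
\[
(P_{j+1}(y)/y)^{n-1}\le CQ\exp\bigl(2n_iuD_i(y)\bigr).
\]
Let $\mathcal A$ be a set of sequences of $n-1$ degrees. Consider the event that $J=j$ and that deleting some entry with label $j$ leaves a sequence in $\mathcal A$. The degree of the deleted entry is determined by the others. So the weight of this event is at most
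\[
n\,\frac{2\gamma}{n_jk_j}\,(y/y_j)^{k_j/2}\,(P_{j+1}(y)/y)^{n-1}\,\P_{\nu(P_{j+1},y)}(\mathcal A).
\]
By \eqref{eq:Z}, its probability is at most
\begin{equation}\label{eq:master}
C\,2^{i-j}\,(y/y_j)^{k_j/2}\exp\bigl(2n_iuD_i(y)\bigr)\,\P_{\nu(P_{j+1},y)}(\mathcal A).
\end{equation}

Put $\theta_j=\log(y_i/y_j)$ and $x_j=\min(k_j,1/\theta_j)$, with $1/0=\infty$. As $n\to\infty$, we have $\theta_j\to0$ and $x_j\to\infty$, uniformly in $j\ge i$. Fix $\eps>0$. We exclude three events, each of probability at most $\eps$.

\emph{Large labels.} Take $u=2\theta_j$ in \eqref{eq:master}. By \eqref{eq:tilt} and \eqref{eq:back},
\[2n_iuD_i(y)\le16\cdot1.9^{\,i-j}\theta_jk_j.\]
For $j\ge i+6$ this is at most $\theta_jk_j/2$, while $(y/y_j)^{k_j/2}=e^{-\theta_jk_j/2}$. Hence $\P(J\ge i+M)\le C2^{-M}$ for $M\ge6$. Fix $M$ so that this is at most $\eps$.

\emph{Small labels.} By \eqref{eq:Z}, the probability that $J<i$ and the degrees lie in a given set is at most $Ck_i$ times the $\nu_i$-probability that $S_n=n-1$ and the sample lies in that set. By \eqref{eq:mass}, \eqref{eq:second} and $\E_{\nu_i}[1-X;X\le x]\ge\delta_i$, Lemma~\ref{lem:max} applies with $b=k_i$ and $p=C/(n_ik_i)$. So $\P(J<i,\ \Delta\le\zeta k_i)\le C\zeta$. Fix $\zeta\le1/2$ so that this is at most $\eps/2$.

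Next, consider the event that $J<i$, that $\Delta>\zeta k_i$, and that deleting a largest entry leaves a sample that is not $\eta k_i$-regular for $\nu_i$. By \eqref{eq:mass} and Lemma~\ref{lem:reg}, it has probability at most $C\zeta^{-3}e^{-c/\eta}$. This is at most $\eps/2$ for all small $\eta\le\zeta$.

\emph{Intermediate labels.} Let $i\le j<i+M$. In \eqref{eq:master}, take $y=y_j$, and let $\mathcal A$ be the set of samples that are not $\eta x_j$-regular for $\nu_j'$. By \eqref{eq:back} and Lemma~\ref{lem:reg}, the bound is at most
\[
C\exp\Bigl(4\theta_jk_j-\frac{c\,2^{-M}}\eta\cdot\frac{k_j}{x_j}\Bigr).
\]
Since $k_j/x_j=\max(1,\theta_jk_j)$, we can fix $\eta$ so small that the sum over these $j$ is at most $\eps$.

\emph{Conclusion.} From now on, constants may depend on $\eps$. Suppose that none of the three events occurs, and put $j=\max(J,i)$ and $x_0=\eta x_j$. Then $n\asymp n_j$ and $\Delta\ge\zeta k_j\ge x_0$. By Lemma~\ref{lem:reg} and \eqref{eq:same}, $\psi_d\asymp\psi_j$ on $[1,x_0]$.

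We claim that $\psi_j(x_j)\le C\delta_j$. If $x_j=k_j$, this follows from \eqref{eq:second}. If $x_j=1/\theta_j$, write $w_k$ for the coefficients of $P_j$, so that
\[
P_j(y_j)\bigl(\psi_j(x_j)-\delta_j\bigr)=\sum_{k\ge2}(k-1)\min(\theta_jk,1)\,w_ky_j^k.
\]
The terms of $P_i$ contribute at most $D_i(y_j)$, by \eqref{eq:tilt}. The blocks $i,\dots,j-1$ contribute at most $D_i(y_j)-D_j(y_j)$. By \eqref{eq:back}, the total is at most $C\delta_j$, which proves the claim.

It follows that $\psi_j(x_0)\le\psi_j(x_j)/\eta\le C\delta_j$, so $\psi_j\asymp\delta_j$ on $[x_0,\infty)$. For $x_0\le x\le2s$, \eqref{eq:s} gives
\[
c\delta_j\le\frac\Delta{4n}\le\frac s{2n}\le\psi_d(x)\le\psi_d(x_0)\le C\delta_j.
\]
Hence $s\asymp\Delta\asymp k_j$, and $\psi_d\asymp\psi_j$ on all of $[1,2s]$. By \eqref{eq:target},
\[
\frac{sh}n\asymp\delta_j\int_1^{2s}\frac{dx}{x\psi_j(x)}=f(n_j)+O(1)\asymp f(n).
\]
Finally, Lemma~\ref{lem:deg} gives $W_n\asymp s$ and $H_n\asymp h$ outside a further event of probability at most $\eps$. Thus $H_nW_n\asymp nf(n)$ with probability at least $1-4\eps$, for all large $n$.\qed

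\section{Further questions}\label{sec:q}

Two parts of the problems in \cite{DK} remain open, and Theorem~\ref{th:f} raises a third question.

\begin{question}
What is the best constant in Theorem~\ref{th:unc}? Is it approached by the critical laws on $\{0,1,2\}$ as $\mu_1\to1$?
\end{question}

\begin{question}
What is the weakest local hypothesis that can replace \eqref{eq:D} in Theorem~\ref{th:log}(b)?
\end{question}

\begin{question}
Which functions $f$, not necessarily slowly varying, satisfy $H_nW_n=\Theta_\P(nf(n))$ for some offspring law?
\end{question}

\end{document}
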